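\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Schr\"odinger operators with prescribed resonances\\ in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
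\maketitle

\begin{abstract}
We determine which configurations of eigenvalues and resonances the operator
$-\Delta+V$ in $\R^d$, $d\ge3$ odd, can have in a given disc when $V$ is real,
smooth and compactly supported. It is shown that the elementary restrictions
due to reality and self-adjointness are the only ones. The positions of the
poles, their multiplicities, their Jordan structure and the dimensions of the
spaces of zero-energy states can be prescribed exactly, in such a way that the
disc contains no other pole.
\end{abstract}

\section{Introduction}

Resonances entered quantum mechanics with the theory of $\alpha$ decay, and they
have since served as the substitute for eigenvalues in systems from which a
particle can escape. For a Schr\"odinger operator with a compactly supported
potential in an odd dimension they are the poles of the resolvent
$(-\Delta+V-\lambda^2)^{-1}$, continued meromorphically in $\lambda$ to the whole
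complex plane. We refer to the monograph \cite{DZ} for the theory and its
literature.

A basic question about any spectral quantity is which values it can take. For
eigenvalues there is the theorem of Colin de Verdi\`ere \cite{CdV87}: on a closed
manifold of dimension at least three, any finite list of positive numbers, with
repetitions, is the beginning of the nonzero spectrum of some Laplacian. For
resonances the corresponding \emph{characterization problem} is understood in
dimension one. Korotyaev \cite{Ko04} described the Jost functions of compactly
supported potentials on the halfline, see also \cite{BBP}, and showed that the
resonances in a bounded domain are free parameters. Recently Belov and Gubkin
\cite{BG} found infinite sets which are contained in resonance sets. The freedom
is not complete, however. On the halfline each pole carries a single Jordan
block, and the eigenvalues are tied to the antibound states by an interlacing
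rule \cite{Si00,Ko04}.

In higher dimensions the problem has remained open, as far as we know, even for
the part of the resonance set lying in a bounded domain. The available results
concern mostly the number of resonances. It is infinite for a nonzero smooth real
potential \cite{SZ96}, the counting function has order at most $d$ \cite{Zw89},
and generically it has the maximal growth \cite{CH05,Cu26}. Generic resonances
are simple \cite{KZ95}, although radial examples with double poles are known
\cite{HJM}. For $d=3$ the halfline theory allows one to place resonances in the
$s$-wave of a radial potential. This produces one Jordan block at each chosen
point, and it gives no control over the other partial waves, which contribute
poles of their own.

The aim of this paper is to solve the problem in an arbitrary disc, for every odd
$d\ge3$. The poles of a real potential are symmetric with respect to the
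imaginary axis, they avoid the nonzero real numbers, those in the upper halfplane
come from eigenvalues, and there is at most one zero-energy resonance, possible
only for $d=3$. We are going to prove that \emph{every} finite configuration with
these properties is the \emph{complete} configuration of poles in the disc for
some real $V\in C_c^\infty(\R^d)$. The configuration includes an arbitrary list
of Jordan block sizes at each resonance. In particular, the one-dimensional
restrictions mentioned above have no counterpart here. We make no claim about the
poles outside the disc, so the description of entire resonance sets is left open.

The proof has three parts. First we solve the problem for nonlocal interactions
of finite rank, using the exponential representation of Herglotz functions
\cite{AD}. Then we approximate these interactions by local potentials. For this
we use closely spaced $\delta$ interactions with strengths inversely proportional
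to their distance, a device due to Cheon and Shigehara \cite{CS98}, see also
\cite{ENZ}. On a star graph, Exner and Turek \cite{ET07} showed at the level of
boundary conditions that nearly resonant auxiliary links give pair couplings of
either sign, which add up to an arbitrary real symmetric matrix. A related
superposition of two-point interactions appears in homogenization \cite{CES}. In
our construction the links are surface waves on a sphere. Finally, since any
approximation splits multiple poles, we restore them by a transversality argument
of the kind developed for eigenvalues in \cite{CdV87,CdV88}.

The paper is organized as follows. Section~2 collects the definitions. In
Section~3 we describe the admissible configurations, state the main result,
Theorem~\ref{main}, and construct the finite-rank model. Section~4 deals with its
norm-resolvent approximation, and in Section~5 we complete the proof.

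\section{Preliminaries}

Throughout, $d\ge3$ is odd. We write $(f,g)=\int fg$ for the \emph{bilinear}
pairing, $W^s$ for the Sobolev space $W^{s,2}(\R^d)$, $\Sp$ for the unit sphere of
$\R^d$, and $\DD_\varrho=\{\lambda\in\C:\,|\lambda|\le\varrho\}$. The standard
facts recalled in the next two subsections can be found in
\cite[Chaps.~3 and 4]{DZ}.

\subsection{Continuation of the resolvent}

The free resolvent $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\Im\lambda>0$, has
the kernel $G_\lambda(|x-y|)$, where
\begin{equation}\label{green}
G_\lambda(r)=\e^{\i\lambda r}\,r^{2-d}\,\mathcal P_d(\lambda r)
\end{equation}
and $\mathcal P_d$ is a polynomial of degree $(d-3)/2$ with
$\mathcal P_d(0)\ne0$. It extends to an entire family of operators
$W^s_{\rm comp}\to W^{s+2}_{\rm loc}$. The derivative
$\partial_\lambda G_\lambda$ at $\lambda=0$ is a constant $c_d$, equal to
$\i/4\pi$ for $d=3$ and to zero for $d\ge5$.

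By an \emph{interaction} supported in a ball $\Omega$ we mean a bounded
self-adjoint operator $Q=1_\Omega Q1_\Omega$ on $L^2(\R^d)$ which commutes with
complex conjugation. The resolvent of $H_Q=-\Delta+Q$ has the meromorphic
continuation
$$
R_Q(\lambda)=R_0(\lambda)\bigl(I+QR_0(\lambda)\bigr)^{-1}:\;
L^2_{\rm comp}\to W^2_{\rm loc}\,.
$$
Its poles are the points where $I+QR_0(\lambda)$ is not injective on
$L^2_{\rm comp}$; the other points are called \emph{regular} for $Q$. The operator
$R_Q(\lambda)$ is symmetric with respect to $(\cdot,\cdot)$, and its complex
conjugate is $R_Q(-\bar\lambda)$.

\subsection{The type of a pole}

Let $V\in C_c^\infty(\R^d)$ be real and let $\lambda_0\ne0$ be a pole of $R_V$.
The ranges of the singular Laurent coefficients of $R_V$ at $\lambda_0$ span a
finite-dimensional space $E(\lambda_0)$. It is invariant under $-\Delta+V$, which
has on it the single eigenvalue $\lambda_0^2$. The list of the sizes of the Jordan
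blocks will be called the \emph{type} of $\lambda_0$. The sum of the sizes is the
multiplicity of the pole, the largest one is its order, and their number is the
number of independent resonant states.

At $\lambda=0$ the relevant object is the space $\NN$ of solutions to
$(-\Delta+V)u=0$ which tend to zero at infinity. Zero is a pole if and only if
$\NN\ne\{0\}$. The \emph{threshold type} is the pair $(n_0,\epsilon)$, where
$n_0=\dim(\NN\cap L^2)$ is the multiplicity of the zero eigenvalue and
$\epsilon=\dim\NN-n_0$ counts the zero-energy resonances.

\subsection{A family of spherical harmonics}

We shall use the harmonic polynomials $Y_\ell(x)=\Re\zeta^\ell$, where
$\zeta=x_1+\i x_2$. They have the following property:
\begin{equation}\label{products}
\text{the products }Y_\ell Y_m,\ 0\le\ell\le m,\text{ are linearly independent on }\Sp.
\end{equation}
Indeed, $\zeta$ maps $\Sp$ onto the unit disc, so it is enough to compare
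polynomials in $\zeta,\bar\zeta$. For $\ell\ge1$ the monomial
$\zeta^m\bar\zeta^\ell$ occurs in $Y_\ell Y_m$ and in no other product, and the
remaining products $Y_0Y_m$ have different degrees.

\section{Pole configurations and separable interactions}

\subsection{The class of admissible configurations}

A \emph{configuration} in $\DD_\varrho$ consists of a finite set
$\Lambda\subset\DD_\varrho\setminus\{0\}$, a finite nonempty unordered list of
positive integers at each point of $\Lambda$, and a pair $(n_0,\epsilon)$ of
nonnegative integers. A potential $V$ \emph{realizes} it if $\Lambda$ is the set
of all nonzero poles of $R_V$ in $\DD_\varrho$, the lists are their types, and
$(n_0,\epsilon)$ is the threshold type. We call a configuration \emph{admissible}
if
\begin{itemize}
\item[(i)] $\Lambda$ contains no real point, and $\Lambda$ together with the lists
is invariant under $\lambda\mapsto-\bar\lambda$;
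\item[(ii)] the points of $\Lambda$ in the upper halfplane are purely imaginary
and their lists consist of ones;
\item[(iii)] $\epsilon\le1$ for $d=3$, and $\epsilon=0$ for $d\ge5$.
\end{itemize}

\begin{theorem}\label{main}
Let $d\ge3$ be odd and $\varrho>0$. A configuration in $\DD_\varrho$ is realized
by a real potential $V\in C_c^\infty(\R^d)$ if and only if it is admissible.
\end{theorem}

The necessity is well known. Condition (i) follows from Rellich's uniqueness
theorem and the reality of $V$, and (ii) from the spectral theorem. Condition
(iii) holds because any $u\in\NN$ satisfies
$u=-R_0(0)Vu=c|x|^{2-d}+O(|x|^{1-d})$. The rest of the paper is devoted to the
sufficiency.

We split an admissible configuration into elementary pieces. Each is encoded by
a real monic polynomial $P$ in the variable $s=-\i\lambda$:
\begin{itemize}
\item[(a)] $P=(s-s_0)^m$ with $s_0<0$, or $P=(s-s_0)^m(s-\bar s_0)^m$ with
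$\Re s_0<0$ and $s_0\notin\R$, for a block of size $m$ at the resonance
$\lambda_0=\i s_0$ together with its mirror image;
\item[(b)] $P=s-\kappa$ with $\kappa>0$, for an eigenfunction of energy $-\kappa^2$;
\item[(c)] $P=s^2$, for an eigenfunction of zero energy;
\item[(d)] $P=s$, for the zero-energy resonance if $d=3$.
\end{itemize}

\subsection{A concrete rank-one model}

Each piece can be produced by an interaction $-(g,\cdot)g$ acting in two
neighbouring partial waves.

\begin{proposition}\label{model}
Let $P$ be one of the polynomials {\rm(a)--(d)}, with its zeros in
$|\lambda|<\varrho$. Let $\ell\ge1$ be any integer in the cases {\rm(a)--(c)}, and
$\ell=0$ in the case {\rm(d)}. There are real radial functions
$f_1,f_2\in C_c^\infty(\R^d)$, with Fourier transforms $\gamma_1(|\xi|)$ and
$\gamma_2(|\xi|)$, such that the even entire functions $\gamma_1,\gamma_2$ have no
common zero in $\DD_\varrho$, and for
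$$
g=Y_\ell(\partial)f_1+Y_{\ell+1}(\partial)f_2\,,\qquad
F(\lambda)=1-(g,R_0(\lambda)g)\,,
$$
the zeros of $F$ in $\DD_\varrho$ are those of $P$, with the same multiplicities.
\end{proposition}

\begin{proof}
Put $n=2\ell+d-2$. This number is odd; it equals one in the case (d) and is at
least three otherwise. We use the Cauchy transform
$$
\CC\mu(\lambda)=\frac1\pi\int_\R\frac{\mu(k)}{k-\lambda}\,\D k\,,\qquad\Im\lambda>0\,.
$$
If $\mu$ is holomorphic in a disc centred at zero, then $\CC\mu$ continues to this
disc. In its lower half the continuation is the same integral plus
$2\i\mu(\lambda)$. If the disc contains $\DD_{2\varrho}$, moving the contour to the
lower half of the circle $|k|=2\varrho$ gives
\begin{equation}\label{cauchy}
\sup_{\DD_\varrho}|\CC\mu|\le C\Bigl(\|\mu\|_{L^1(\R)}+\sup_{\DD_{2\varrho}}|\mu|\Bigr).
\end{equation}
For real odd $\mu$ we have $\CC\mu(-\bar\lambda)=\overline{\CC\mu(\lambda)}$.

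\emph{Step 1: a function with the right zeros.} Let $B=P/(s+6\varrho)^{\deg P}$,
regarded as a function of $\lambda$. Let $\beta$ be the continuous argument of $B$
on $(0,\infty)$ which vanishes at infinity. The limit $\beta_0=\beta(0+)$ equals
$0,-\pi,-\pi,-\pi/2$ in the cases (a)--(d), respectively, and $\beta-\beta_0$
extends to an odd real-analytic function on $\R$.

Put $n'=n-2$ in the case (c) and $n'=n$ otherwise. Up to an odd polynomial,
$\beta-\beta_0$ is $k^{n'}$ times an even continuous function. By the Weierstrass
theorem there is therefore a real odd polynomial $\eta$ such that
$(\beta+\eta-\beta_0)/k^{n'}$ is as small as we wish on $[0,5\varrho]$, strictly
negative in the case (a) and strictly positive otherwise. Then
$\phi=\beta+\eta$ takes values in $(-\pi,0)$ on $(0,5\varrho]$. We extend $\phi$
smoothly to $(0,\infty)$, with values in $[-\pi,0]$ and with $\phi=0$ on
$[6\varrho,\infty)$. From now on $\eta$ denotes the odd extension of $\phi-\beta$.
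It belongs to $W^{1,2}(\R)$ and is a polynomial on $[-5\varrho,5\varrho]$. Set
$$
F_*=B\,\e^{\CC\eta}\,.
$$
This function is holomorphic in $|\lambda|<5\varrho$ and has there the same zeros
as $P$.

In the upper halfplane $\CC\eta$ is bounded, belongs to the Hardy class $H^2$, and
its imaginary part on $\R$ is $\eta$. Hence $F_*-1$ belongs to $H^2$ as well, and
it is the Cauchy transform of its imaginary part:
$$
F_*=1-\CC\mu_*\,,\qquad \mu_*(k)=-|F_*(k)|\sin\phi(k)\ge0\quad\text{for }k>0\,.
$$
The function $\mu_*$ is odd, continuous and supported in $[-6\varrho,6\varrho]$.
It extends holomorphically to $|\lambda|<5\varrho$ as
$(F_*(-\lambda)-F_*(\lambda))/2\i$. It is positive on $(0,5\varrho]$, and in all
four cases its zero at the origin has order exactly $n$.

Regard $\mu_*(\lambda)/\lambda^n$ as a function of $z=\lambda^2$, and let $p_0$ be
the monic polynomial formed by its zeros in $|z|\le16\varrho^2$. Then $p_0$ is
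real and positive on $[0,\infty)$, and
$$
\mu_*(k)=k^np_0(k^2)\,v(k)^2 .
$$
Here $v$ is even, it is real, bounded and compactly supported on $\R$, and it is
holomorphic without zeros in $|\lambda|<4\varrho$.

\emph{Step 2: compact support in the position variable.} We claim that there are
real even functions $v_j$, Fourier transforms of elements of $C_c^\infty(\R)$,
which converge to $v$ uniformly on $\DD_{2\varrho}$ and in $L^2(\R)$ with any
polynomial weight. Consider first
$$
v^\varepsilon(\lambda)=(\pi\varepsilon)^{-1/2}\int_\R v(k)\,
\e^{-(\lambda-k)^2/\varepsilon}\,\D k\,.
$$
The convergence to $v$ in the weighted spaces as $\varepsilon\to0$ is clear. For
$\lambda\in\DD_{2\varrho}$ we replace the segment $[-3\varrho,3\varrho]$ by the
broken line passing through $\lambda$. On the whole new contour
$\Re(\lambda-k)^2\ge\frac19|\lambda-k|^2$, which gives the uniform convergence.
The inverse Fourier transform of $v^\varepsilon$ has Gaussian decay together with
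all its derivatives. Cutting it off smoothly and evenly far from the origin
proves the claim.

\emph{Step 3: restoring the zeros.} Consider functions $f$ holomorphic near
$\DD_\varrho$ with $f(-\bar\lambda)=\overline{f(\lambda)}$. In the case (a) let
$Jf$ be the list of the first $m$ Taylor coefficients of $f$ in the variable $s$
at $s_0$, an element of $\R^m$ or $\C^m$. In the other cases let $Jf\in\R$ be the
value of $f$ at the zero of $P$. For a real polynomial $p$ put
$$
\LL p=J\,\CC\bigl(k^np(k^2)v^2\bigr)\,,\qquad
\LL_jp=J\,\CC\bigl(k^np(k^2)v_j^2\bigr)\,.
$$
Since $JF_*=0$, we have $\LL p_0=J1$.

The map $\LL$ is surjective. In the cases (b)--(d) this holds because $\LL1>0$. In
the case (a) the point $z_0=\lambda_0^2$ is not in $[0,\infty)$. By Runge's theorem
there are real polynomials which tend to zero on $[0,36\varrho^2]$ and, near
$z_0$, to any given holomorphic germ $\psi$ (a real one if $z_0$ is real). Near
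$\lambda_0$ the corresponding Cauchy transforms tend to
$2\i\lambda^n\psi(\lambda^2)v(\lambda)^2$. As $\lambda_0v(\lambda_0)\ne0$, the jets
of these functions fill the target space. The range of $\LL$ is thus dense, and
hence it is the whole space.

Fix $D\ge\deg p_0$ such that $\LL$ is surjective on the polynomials of degree at
most $D$. By \eqref{cauchy} we have $\LL_jp\to\LL p$ for each $p$. Put
$\tau_j=|\LL_jp_0-\LL p_0|+1/j$. For large $j$ there is a polynomial $\pi_j$ of
degree at most $D$, with coefficients $O(\tau_j)$, such that
$$
p_j=p_0+\tau_jz^{D+1}+\pi_j\qquad\text{satisfies}\qquad\LL_jp_j=J1\,.
$$
For large $j$ this polynomial is positive on $[0,\infty)$. Indeed,
$\tau_jz^{D+1}+\pi_j\ge0$ for $z$ beyond a point independent of $j$, and up to that
point $p_j\to p_0$ uniformly.

Let $\mu_j=k^np_j(k^2)v_j^2$ and $F=1-\CC\mu_j$. Then $JF=0$, so $P$ divides $F$.
In the case (c) we use here that $F(\lambda)-F(-\lambda)=-2\i\mu_j(\lambda)=O(\lambda^3)$,
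which gives $F'(0)=0$. By \eqref{cauchy} and Rouch\'e's theorem, $F$ has no further
zeros in $\DD_\varrho$ if $j$ is large. We fix such a $j$, for which moreover $v_j$
has no zeros in $\DD_\varrho$.

\emph{Step 4: the form factor.} Since $p_j>0$ on $[0,\infty)$, we can write
$p_j(-s^2)=q(s)q(-s)$, where $q$ is a real polynomial with all zeros in $\Re s<0$.
Splitting it as $q(s)=q_1(\lambda^2)+s\,q_2(\lambda^2)$ we get
$p_j(z)=q_1(z)^2+zq_2(z)^2$. The polynomials $q_1,q_2$ have no common zero, because
$q(s)$ and $q(-s)$ have none. Put $\gamma_i(k)=a_iq_i(k^2)v_j(k)$ with constants
$a_i>0$. By the Paley--Wiener theorem, $\gamma_i(|\xi|)$ is the Fourier transform
of a real radial $f_i\in C_c^\infty(\R^d)$. For a suitable choice of $a_1,a_2$,
Plancherel's formula in polar coordinates gives
$$
(g,R_0(\lambda)g)=\frac2\pi\int_0^\infty
\frac{k^{n+1}\bigl(q_1(k^2)^2+k^2q_2(k^2)^2\bigr)v_j(k)^2}{k^2-\lambda^2}\,\D k
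=\CC\mu_j(\lambda)
$$
for $\Im\lambda>0$, and hence for all $\lambda$.
\end{proof}

\section{Norm-resolvent approximation by local potentials}

In this section we need singular perturbations. Let $\KK$ be the real Banach
space of compact symmetric operators $A:W^1\to W^{-1}$ which commute with complex
conjugation. We identify them with their quadratic forms $A[u]$, and say that $A$
is supported in a closed set if $Au=0$ whenever $u$ vanishes near that set. Such
forms are infinitesimally bounded with respect to $-\Delta$. The form sum
$H_A=-\Delta+A$ is therefore self-adjoint, and $(H_A-\i)^{-1}$ depends
norm-continuously on $A\in\KK$.

The trace map from $W^1$ to $L^2$ of a sphere is compact. Consequently, $\KK$
contains the $\delta$ interactions on spheres with bounded real strengths. By
compactness, the image of $A\in\KK$ under a similarity of $\R^d$ depends
norm-continuously on the similarity. In particular, mollification shows that each
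of these $\delta$ interactions is a limit in $\KK$ of real smooth potentials
supported near the sphere.

\subsection{A pair of $\delta$ shells}

We write the points of $\Sp$ as $\theta=(\cos\vartheta,\omega\sin\vartheta)$ with
$\vartheta\in[0,\pi]$ and $\omega\in S^{d-2}$. Integration over the great circles
through the poles defines a bounded operator $\II:L^2(\Sp)\to L^2(S^{d-2})$,
$$
\II\varphi(\omega)=\frac12\int_0^\pi
\bigl(\varphi(\vartheta,\omega)+\varphi(\vartheta,-\omega)\bigr)
(\sin\vartheta)^{(d-2)/2}\,\D\vartheta\,.
$$
Given a similarity $\sigma$ of $\R^d$ and a real $b\in L^\infty(\Sp)$, we call
\begin{equation}\label{spherical}
A[u]=\pm\bigl\|\II\bigl(b\cdot(u\circ\sigma)|_\Sp\bigr)\bigr\|^2
\end{equation}
a \emph{spherical form} on the sphere $S=\sigma(\Sp)$. It belongs to $\KK$ and is
supported in $\sigma(\mathrm{supp}\,b)$.

\begin{lemma}\label{shells}
Let $A$ be a spherical form on $S$, let $V\in C_c^\infty(\R^d)$ be real, and let
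$B\in\KK$ be supported in a compact set disjoint from $S$. Let $U$ be the
multiplication by $-1$ inside $S$ and by $+1$ outside. There are $\delta$
interactions $\Sigma_L$ with bounded real strengths, each carried by two spheres
which tend to $S$ as $L\to\infty$, such that
$$
H_{V+UBU+\Sigma_L}\longrightarrow U\,H_{V+B+A}\,U
$$
in the norm-resolvent sense.
\end{lemma}

\begin{proof}
A similarity only rescales the operators, so we may assume that $\sigma$ is the
identity. We put $x=\e^t\theta$ and $u(x)=\e^{-(d-2)t/2}w(t,\theta)$. For $u$
compactly supported in $\R^d\setminus\{0\}$ we have
$$
\int|\nabla u|^2\,\D x=\int_\R\bigl(\|\partial_tw\|^2+\|Nw\|^2\bigr)\D t\,,
\qquad N=\sum_{\ell\ge0}\nu_\ell\Pi_\ell\,,\quad\nu_\ell=\ell+\frac{d-2}2\,,
$$
where $\Pi_\ell$ is the projection in $L^2(\Sp)$ onto the spherical harmonics of
degree $\ell$.

\emph{Step 1: choice of the parameters.} Let $L\ge16$ and $\delta=\mp L^{-1/4}$,
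the sign being opposite to the one in \eqref{spherical}. Define $h>0$ by
$$
\nu_L(1+\tanh h\nu_L)-\frac1h=\delta\,.
$$
The left-hand side increases with $h$ from $-\infty$ to $2\nu_L$, so $h$ is well
defined, and $h\to0$ as $L\to\infty$. With
$c_L(\vartheta)=\cos\bigl(\nu_L\vartheta-\frac{d-2}4\pi\bigr)$ we put
$$
q=(\pi|\delta|)^{1/2}\,b\,c_L\,,\qquad
\Sigma_L[u]=\sum_\pm\int_\Sp\Bigl(-\frac1h\pm q\Bigr)|w(\pm h,\theta)|^2\,\D\theta\,.
$$
The even and odd parts of $w$ will be governed by the operators
$$
D_e=N(1+\tanh hN)-\frac1h\,,\qquad D_o=N(1+\coth hN)-\frac1h\,.
$$
From $1\le x\coth x\le1+x$ we get $N\le D_o\le2N$. Moreover, $D_o\to N$ on each
eigenspace of $N$. The eigenvalue of $D_e$ in degree $L$ is $\delta$. In a degree
$\ell\ne L$ it differs from $\delta$ by at least $|\ell-L|$, so its modulus is at
least $|\ell-L|/2$. It follows that
\begin{equation}\label{De}
\|D_e^{-1}-\delta^{-1}\Pi_L\|\le2\,,\qquad\|N^{-1/2}D_e^{-1}\|\to0\,.
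\end{equation}

We claim that the operators $T_L=qD_e^{-1}q$ are uniformly bounded and
\begin{equation}\label{weak}
T_L\longrightarrow T=\mp\tfrac12\,b\,\II^*\II\,b\qquad\text{weakly.}
\end{equation}
By \eqref{De}, $T_L=\mp\pi\,b\,c_L\Pi_Lc_L\,b+O(|\delta|)$, which gives the bound.
Multiplication by $(\sin\vartheta)^{(d-2)/2}$ identifies $L^2(\Sp)$ with
$L^2(0,\pi)\otimes L^2(S^{d-2})$. Fix the degree $k$ of a spherical harmonic in
$\omega$ and put $\alpha=k+\frac{d-2}2$. In this sector $\Pi_L$ is, for $L\ge k$,
the projection onto the normalized function $e_{L,k}$ proportional to
$(\sin\vartheta)^\alpha C^{(\alpha)}_{L-k}(\cos\vartheta)$. Darboux's formula for
the Gegenbauer polynomials \cite[Thm.~8.21.8]{Sz} says that
$$
e_{L,k}(\vartheta)=\sqrt{2/\pi}\,\cos\bigl(\nu_L\vartheta-\tfrac12\alpha\pi\bigr)+o(1)
$$
locally uniformly in $(0,\pi)$. The norm of the leading term tends to one, so the
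formula holds also in $L^2(0,\pi)$. Hence $c_Le_{L,k}$ converges weakly to the
constant $(2\pi)^{-1/2}\cos(k\pi/2)$. Only the even $k$ contribute, and we obtain
$c_L\Pi_Lc_L\to(2\pi)^{-1}\II^*\II$ weakly. This proves \eqref{weak}. Note that
$A$ is the quadratic form of $-2T$ evaluated on the trace $w(0,\cdot)$.

\emph{Step 2: the problem near the sphere.} Suppose that $u_L\in W^1$ are
supported in a fixed compact subset of $\R^d\setminus\{0\}$, that
$(-\Delta+\Sigma_L)u_L=f_L$, and that $u_L\to u$ and $f_L\to f$ weakly in $L^2$.
We shall show that
\begin{equation}\label{static}
u_L\to u\ \text{ in }L^2,\qquad Uu\in W^1,\qquad(-\Delta+A)Uu=Uf\,.
\end{equation}
On the cylinder $\R\times\Sp$ the right-hand side becomes
$\tilde f_L=\e^{(d+2)t/2}f_L$. Omitting the index $L$ at $w$, we put
$w_{e,o}=\frac12(w(h)\pm w(-h))$ and decompose
$$
w=w^D+E_ew_e+E_ow_o\,.
$$
Here $w^D$ solves $(-\partial_t^2+N^2)w^D=\tilde f_L$ with Dirichlet conditions at
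$t=\pm h$. Since $N\ge\frac12$, it is bounded in $W^{1,2}(\R\times\Sp)$. The
extension operators are
$$
E_e(t)=\frac{\cosh tN}{\cosh hN}\,,\quad E_o(t)=\frac{\sinh tN}{\sinh hN}
\quad(|t|\le h)\,,\qquad
E_e(t)=\sgn(t)E_o(t)=\e^{-(|t|-h)N}\quad(|t|\ge h)\,.
$$
Both are bounded in modulus by $2\e^{-||t|-h|N}$, whence
$\|E_{e,o}\psi\|_{L^2(\R\times\Sp)}\le C\|N^{-1/2}\psi\|$. Conversely, the
boundedness of $w-w^D$ in $L^2(\{|t|>h\})$ shows that $N^{-1/2}w_o$ is bounded.

Testing the equation with $E_e\psi$ and $E_o\psi$ we find
$$
D_ew_e+qw_o=j_e\,,\qquad qw_e+D_ow_o=j_o\,,\qquad
j_{e,o}=\tfrac12E_{e,o}^*\tilde f_L\,,
$$
where $N^{1/2}j_{e,o}$ are bounded. Elimination of $w_e$ gives
\begin{equation}\label{schur}
(D_o-T_L)w_o=j_o-qD_e^{-1}j_e\,,
\end{equation}
and the last term tends to zero by \eqref{De}. Thus $\|Nw_o\|\le C(\|w_o\|+1)$.
Combined with $\|w_o\|\le\|Nw_o\|^{1/3}\|N^{-1/2}w_o\|^{2/3}$, this shows that
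$Nw_o$ is bounded. Using \eqref{De} again we get
$N^{-1/2}w_e=N^{-1/2}D_e^{-1}(j_e-qw_o)\to0$, so $E_ew_e\to0$ in $L^2$.

Along a subsequence, $w_o\to\varphi$ in $L^2(\Sp)$ with $N\varphi\in L^2(\Sp)$, and
$w^D$ converges weakly in $W^{1,2}$ and strongly in $L^2_{\rm loc}$. Its limit
$w^D_\infty$ solves the equation with the right-hand side $\tilde f$ and the
Dirichlet condition at $t=0$. Since the supports stay in a compact set, $w$
converges in $L^2$ to a function $w_\infty$ with
$$
\sgn(t)\,w_\infty=\sgn(t)\,w^D_\infty+\e^{-|t|N}\varphi\,.
$$
By \eqref{weak}, the weak limit of \eqref{schur} is
$$
2(N-T)\varphi=\int_\R\e^{-|t|N}\,\sgn(t)\tilde f(t)\,\D t\,.
$$
The first of these two relations shows that $Uu\in W^1$ and that the equation in
\eqref{static} holds on test functions vanishing at $t=0$. The second one is the
same equation tested with $\e^{-|t|N}\psi$. The argument applies to every
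subsequence, so \eqref{static} is proved.

\emph{Step 3: the resolvents.} Let $\mathcal R_L$ and $\mathcal R$ be the
resolvents at the point $\i$ of the two operators in the statement. It suffices to
prove that $(\mathcal R_L-\mathcal R)f_L\to0$ whenever $f_L\to f$ weakly in $L^2$
along a subsequence. We may assume that $u_L=\mathcal R_Lf_L$ has a weak limit $u$.

Choose $\chi\in C_c^\infty(\R^d)$ equal to one near $S$ and to zero near the origin
and the support of $B$. Choose also a smooth $\chi_1$ equal to zero near $S$ and
to one near the support of $1-\chi$. Testing the equation with $\chi_1^2\bar u_L$
shows that $\chi_1u_L$ is bounded in $W^1$. For large $L$ we have, with
$f_L'=f_L+(\i-V)u_L$,
$$
(-\Delta+\Sigma_L)\chi u_L=\chi f_L'-[\Delta,\chi]u_L\,,\qquad
(-\Delta+UBU)(1-\chi)u_L=(1-\chi)f_L'+[\Delta,\chi]u_L\,.
$$
We apply Step 2 to the first equation and take the weak limit in the second one.
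Multiplying the latter by $U$ and adding, we get $Uu\in W^1$ and
$(-\Delta+V+B+A-\i)Uu=Uf$. Thus $u=\mathcal Rf$, and $u_L\to u$ in $L^2_{\rm loc}$.

Since $\mathcal Rf_L\to\mathcal Rf$ in $L^2_{\rm loc}$ too, the functions
$y_L=(\mathcal R_L-\mathcal R)f_L$ tend to zero in $L^2_{\rm loc}$. Outside a fixed
ball they solve $(-\Delta-\i)y_L=0$. If $\chi_2\in C_c^\infty$ equals one near
this ball, then $(1-\chi_2)y_L=(-\Delta-\i)^{-1}[\Delta,\chi_2]y_L\to0$ in $L^2$.
Hence $y_L\to0$ in $L^2$.
\end{proof}

\subsection{Superposition of shells}

\begin{proposition}\label{density}
Let $g_1,\dots,g_K\in C_c^\infty(\R^d)$ be real and $A=\sum_j(g_j,\cdot)g_j$. There
are real potentials $V_n\in C_c^\infty(\R^d)$, supported in a fixed ball, such that
$H_{V_n}\to H_{-A}$ in the norm-resolvent sense.
\end{proposition}

\begin{proof}
We show first that $-A$ is a limit in $\KK$ of finite sums of spherical forms.
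Take nonzero continuous functions $b_1,b_2\ge0$ of the angle $\vartheta$ with
disjoint supports. For real continuous $\varphi$ we have
$$
\int_{S^{d-2}}\II(b_1\varphi)\,\II(b_2\varphi)\,\D\omega
=\iint\varphi(x)\varphi(y)\,\D m(x,y)\,,
$$
where $m\ne0$ is a finite positive measure on $\Sp\times\Sp$ supported in a set
$|x-y|\ge c>0$. Let $g$ be one of the $g_j$, and let $\sigma(x)=x_0+rOx$ with
$r>0$ and $O\in SO(d)$. Denote by $A_\sigma[u]$ the above expression with
$\varphi=(gu)\circ\sigma$. By polarization, $A_\sigma$ is a sum of two spherical
forms. With the normalized Haar measure $\D O$, Fubini's theorem gives for real
smooth $u$
\begin{equation}\label{average}
\int A_\sigma[u]\;r^{d-1}\,\D r\,\D O\,\D x_0
=\frac{(g,u)^2}{|\Sp|}\iint\frac{\D m(x,y)}{|x-y|^d}\,.
\end{equation}
The form $A_\sigma$ vanishes unless $cr\le\mathrm{diam}\,\mathrm{supp}\,g$ and
$\mathrm{dist}(x_0,\mathrm{supp}\,g)\le r$. It depends norm-continuously on
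$\sigma$. Its norm is $O(r^{2-d})$, because
$\|u\circ\sigma\|^2_{L^2(\Sp)}\le Cr^{2-d}\|\nabla u\|^2$. The integral in
\eqref{average} thus converges in $\KK$, and it can be approximated by finite
sums. All the spheres involved lie in a fixed open ball $\Omega$.

We call spherical forms $A_1,\dots,A_k$ on spheres $S_1,\dots,S_k\subset\Omega$
\emph{separated} if $A_j$ is supported in a compact set disjoint from $S_i$ for
all $i\ne j$. The approximating sums may be taken separated. Indeed, small
translations make the spheres distinct, so that they intersect in sets of zero
surface measure. We then set each weight $b$ equal to zero near the intersections.
As the trace map is compact, this changes the forms arbitrarily little in $\KK$.

Let $\VV$ be the closure, in the norm-resolvent sense, of the set of operators
$H_V$ with real $V\in C_c^\infty(\Omega)$. If $S\subset\Omega$, Lemma~\ref{shells}
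with $A=B=0$ and mollification of the shells show that $UH_VU\in\VV$. Hence
$U\VV U=\VV$.

We prove by induction on $k$ that $H_{V+A_1+\dots+A_k}\in\VV$ for all real
$V\in C_c^\infty(\Omega)$ and all separated families. For $k=0$ this is trivial.
Let $U$ correspond to $S_k$ and put $B=A_1+\dots+A_{k-1}$. The forms $UA_jU$,
$j<k$, are again spherical and separated. The induction hypothesis and
mollification of $\Sigma_L$ give $H_{V+UBU+\Sigma_L}\in\VV$ for large $L$. By
Lemma~\ref{shells} we get $UH_{V+B+A_k}U\in\VV$, and so $H_{V+B+A_k}\in\VV$. Since
$\VV$ is closed, it contains $H_{-A}$.
\end{proof}

\section{Exact placement of the poles}

\subsection{Convergence on the unphysical sheet}

The potentials of Proposition~\ref{density} are not uniformly bounded. We must
therefore check that they do not bring unwanted resonances into the disc.

\begin{lemma}\label{sheet}
Let $Q_n$ be interactions supported in a fixed ball, and let $H_{Q_n}\to-\Delta$ in
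the norm-resolvent sense. For large $n$ all points of $\DD_\varrho$ are regular for
$Q_n$. For any $\chi'\in C_c^\infty(\R^d)$ we have
$\|\chi'(R_{Q_n}(\lambda)-R_0(\lambda))\chi'\|\to0$ uniformly on $\DD_\varrho$.
\end{lemma}

\begin{proof}
Let $\lambda_*=\e^{\i\pi/4}$ and $T_n=(I+Q_nR_0(\lambda_*))^{-1}Q_n$. The identity
$R_0(\lambda_*)T_nR_0(\lambda_*)=R_0(\lambda_*)-R_{Q_n}(\lambda_*)$ shows that
$T_n\to0$ in the norm of operators from $W^2$ to $W^{-2}$. Let
$\chi\in C_c^\infty$ equal one near the ball and put
$X(\lambda)=\chi(R_0(\lambda)-R_0(\lambda_*))\chi$. Since
$$
(-\Delta-\lambda^2)\bigl(R_0(\lambda)-R_0(\lambda_*)\bigr)
=(\lambda^2-\lambda_*^2)R_0(\lambda_*)\,,
$$
elliptic regularity shows that $X(\lambda):W^{-2}\to W^2$ is bounded uniformly on
$\DD_\varrho$. In the factorization
$$
I+Q_nR_0(\lambda)\chi=\bigl(I+Q_nR_0(\lambda_*)\chi\bigr)\bigl(I+T_nX(\lambda)\bigr)
$$
the first factor is injective on $L^2$, and the second one tends to $I$ in the norm
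of operators on $W^{-2}$. This proves the regularity. The convergence follows from
$$
R_{Q_n}(\lambda)-R_0(\lambda)
=-R_0(\lambda)\chi\bigl(I+T_nX(\lambda)\bigr)^{-1}T_n\,\chi R_0(\lambda)\,.\qedhere
$$
\end{proof}

\subsection{A transversality property}

Fix an admissible configuration. We may suppose that it is nonempty, since
otherwise $V=0$ realizes it. Enlarging $\varrho$ we may also suppose that $\Lambda$
lies in the open disc. Let $P_1,\dots,P_K$ be the elementary pieces. We put
$\ell_j=0$ if $P_j$ is of the kind (d), which happens at most once, and
$\ell_j=2j$ otherwise. Let $g_j$, $F_j$, $\gamma_{j,1}$ and $\gamma_{j,2}$ be given
by Proposition~\ref{model}, and let $A$ and $V_n$ be as in
Proposition~\ref{density}. We choose $a$ so that all the $V_n$, as well as the
radial functions from which the $g_j$ are built, are supported in $|x|<a$.

For an interaction $Q$ supported in $|x|\le a+1$, for which $\DD_\varrho$ consists
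of regular points, we define
$$
M_Q(\lambda)_{jk}=\delta_{jk}-(g_j,R_Q(\lambda)g_k)\,,\qquad
m_j(Q)=\int\bigl(g_j-QR_Q(0)g_j\bigr)\D x\,.
$$
The $g_j$ belong to disjoint sets of partial waves, so
$M_0=\mathrm{diag}(F_1,\dots,F_K)$. Let $g_0$ be a real radial test function
supported in $|x|>a+1$ and normalized so that $R_0(0)g_0=1$ for $|x|\le a+1$. From
$R_Q(0)g_j=R_0(0)(g_j-QR_Q(0)g_j)$ we obtain
\begin{equation}\label{monopole}
m_j(Q)=(g_0,R_Q(0)g_j)\,,\qquad
R_Q(0)g_j=m_j(Q)\,G_0(|x|)+O(|x|^{1-d})\,.
\end{equation}

Let $p$ be an upper bound for the prescribed block sizes. We denote by $\Phi(Q)$
the array of the numbers
$$
\partial_\lambda^lM_Q(\lambda)_{jk}\quad(\lambda\in\Lambda,\ 0\le l\le p)\,,
\qquad M_Q(0)_{jk}\,,\qquad m_j(Q)\,,
$$
with $1\le j\le k\le K$. The entries at $-\bar\lambda$ are $(-1)^l$ times the
conjugates of those at $\lambda$, and the last two groups are real. Arrays with
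this symmetry form a real vector space $\mathcal E$, whose complexification is the
space of all complex arrays.

\begin{lemma}\label{transversal}
Let $Z$ run through the real smooth potentials compactly supported in
$a<|x|<a+1$. The derivative of the map $Z\mapsto\Phi(Z)$ at $Z=0$ is onto
$\mathcal E$.
\end{lemma}

\begin{proof}
Put $u_j(\lambda)=R_0(\lambda)g_j$. Up to sign, the components of the derivative
are the integrals of $Z$ against the functions
\begin{equation}\label{kernels}
\partial_\lambda^l\bigl(u_j(\lambda)u_k(\lambda)\bigr)\quad(\lambda\in\Lambda)\,,
\qquad u_j(0)u_k(0)\,,\qquad u_j(0)\,.
\end{equation}
It is enough to show that these functions are linearly independent over $\C$ on
the annulus. By the mean value property for the Helmholtz equation we have, for
$r=|x|>a$,
$$
u_j(\lambda)=\Bigl(\gamma_{j,1}(\lambda)\,Y_{\ell_j}(x)\,(r^{-1}\partial_r)^{\ell_j}
+\gamma_{j,2}(\lambda)\,Y_{\ell_j+1}(x)\,(r^{-1}\partial_r)^{\ell_j+1}\Bigr)G_\lambda(r)\,.
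$$
In view of \eqref{green}, each function in \eqref{kernels} is, along any ray,
$\e^{2\i\lambda r}$ times a Laurent polynomial in $r$. A linear relation therefore
splits into separate relations, one for each $\lambda\in\Lambda\cup\{0\}$.

Let $\lambda\in\Lambda$. The term of $u_j(\lambda)$ with the highest power of $r$ is
$\e^{\i\lambda r}r^{(1-d)/2}y_j(\theta)$, where $y_j$ is a combination of
$Y_{\ell_j}$ and $Y_{\ell_j+1}$. It is nonzero because $\gamma_{j,1},\gamma_{j,2}$
have no common zero. The $y_j$ are thus linearly independent, and by
\eqref{products} so are the products $y_jy_k$ with $j\le k$. In a nontrivial
relation let $l$ be the highest order of derivative that occurs, and let $c_{jk}$
be the corresponding coefficients. The coefficient of
$\e^{2\i\lambda r}r^{l+1-d}$ is $(2\i)^l\sum c_{jk}y_jy_k\ne0$, a contradiction.

For $\lambda=0$ we have $u_j(0)=r^{2-d}y_j(x')$ with $x'=x/r^2$, where $y_j$ is
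again a nonzero combination of the polynomials $Y_{\ell_j}$ and $Y_{\ell_j+1}$. The
relation takes the form
$$
|x'|^{d-2}\sum_{j\le k}c_{jk}\,y_j(x')y_k(x')+\sum_jc_j\,y_j(x')=0\,.
$$
Since $d$ is odd, $|x'|^{d-2}$ is not a rational function. Both sums must vanish,
and by \eqref{products} so do all the coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma~\ref{transversal} there is a linear family of potentials $Z_t$,
$t\in\mathcal E$, supported in the annulus, such that
$\Phi(Z_t)=\Phi(0)+t+O(|t|^2)$. Put $Q_n=V_n+A$. Since $A$ is bounded,
Proposition~\ref{density} implies that $H_{Q_n}\to-\Delta$ in the norm-resolvent
sense.

Let $t_0>0$ be small. We use Lemma~\ref{sheet} and the identity
$R_{Q+Z}=R_Q(I+ZR_Q)^{-1}$. They show that for large $n$ and $|t|\le t_0$ the disc
$\DD_\varrho$ consists of regular points of $Q_n+Z_t$. They also show that
$M_{Q_n+Z_t}\to M_{Z_t}$ uniformly in $\lambda\in\DD_\varrho$ and $|t|\le t_0$. By
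Cauchy's estimates and \eqref{monopole}, $\Phi(Q_n+Z_t)\to\Phi(Z_t)$ uniformly in
$t$ as well. For large $n$ the continuous map
$$
t\mapsto t+\Phi(0)-\Phi(Q_n+Z_t)
$$
therefore sends the ball $|t|\le t_0$ into itself, and by Brouwer's theorem it has
a fixed point. Choosing first $t_0$ small and then $n$ large, we obtain an
interaction $Q=Q_n+Z_t$, regular on $\DD_\varrho$, such that
\begin{equation}\label{match}
\Phi(Q)=\Phi(0)\,,\qquad|\det M_Q-\det M_0|<|\det M_0|\quad\text{for }|\lambda|=\varrho\,.
\end{equation}
We shall check that the real smooth compactly supported potential
$$
V=V_n+Z_t=Q-A
$$
realizes the configuration.

Write $M=M_Q$. Let $g$ be the row $(g_1,\dots,g_K)$ and $u(\lambda)$ the row formed
by $u_j(\lambda)=R_Q(\lambda)g_j$. The functions $u_j(\lambda)$ are linearly
independent, because $(H_Q-\lambda^2)u_j=g_j$. Krein's formula and a direct
computation give
\begin{equation}\label{krein}
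R_V(\lambda)=R_Q(\lambda)+\sum_{j,k}u_j(\lambda)\bigl(M(\lambda)^{-1}\bigr)_{jk}
\bigl(u_k(\lambda),\cdot\bigr)\,,\qquad(H_V-\lambda^2)u(\lambda)=gM(\lambda)\,.
\end{equation}

\emph{The types at the points of $\Lambda$.} Let $\lambda_0\in\Lambda$ and let $\OO$
be the ring of holomorphic germs at $\lambda_0$. By \eqref{match},
$M=M_0+O((\lambda-\lambda_0)^{p+1})$, while $M_0^{-1}$ has a pole of order at most
$p$. Hence
\begin{equation}\label{local}
M=M_0\bigl(I+O(\lambda-\lambda_0)\bigr)\,,\qquad M\OO^K=M_0\OO^K .
\end{equation}
The space $E(\lambda_0)$ consists of the residues of $R_V(\lambda)f(\lambda)$, where
$f$ is a polynomial with coefficients in $L^2_{\rm comp}$. As the $u_k(\lambda_0)$
are independent, the vector with components $(u_k(\lambda),f(\lambda))$ can have
any finite jet. By \eqref{krein}, $E(\lambda_0)$ is thus the range of the map
$$
\Psi c=\mathop{\rm Res}_{\lambda=\lambda_0}\,u(\lambda)M(\lambda)^{-1}c(\lambda)\,,
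\qquad c\in\OO^K,
$$
and $H_V\Psi c=\Psi(\lambda^2c)$.

Clearly $\Psi$ vanishes on $M\OO^K$. Conversely, if $\Psi c=0$, then
$\Psi(\lambda^{2l}c)=0$ for all $l\ge0$. Since $\lambda^2$ is a local coordinate at
$\lambda_0\ne0$, the function $uM^{-1}c$ is holomorphic. By the independence of the
$u_j(\lambda_0)$, so is $M^{-1}c$. Together with \eqref{local} this gives
$$
E(\lambda_0)\cong\OO^K/M\OO^K=\bigoplus_j\OO/F_j\OO\,,
$$
with $H_V$ acting as the multiplication by $\lambda^2$. The $j$-th summand is a
single Jordan block whose size is the order of the zero of $P_j$ at $\lambda_0$.
Hence $\lambda_0$ is a pole of the prescribed type.

\emph{The threshold type.} Since zero is regular for $Q$, the equation $H_Qy=0$ has
no nonzero solution tending to zero at infinity. If $y\in\NN$, then $H_Qy=gc$ with
$c_j=(g_j,y)$, and so $y=u(0)c$. By \eqref{krein} we conclude that
$\NN=\{u(0)c:\,M(0)c=0\}$. Since $M(0)=M_0(0)$, a basis of $\NN$ is formed by the
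$u_j(0)$ with $P_j$ of the kind (c) or (d).

For $d\ge5$ all of $\NN$ lies in $L^2$. For $d=3$ it follows from \eqref{monopole}
that $u(0)c\in L^2$ if and only if $\sum c_jm_j(Q)=0$. By \eqref{match} we have
$m_j(Q)=\int g_j$. This number is zero in the case (c), where $\ell_j\ge1$. It is
nonzero in the case (d), where $0\ne F_j'(0)=-c_3(\int g_j)^2$. The threshold type
is therefore $(n_0,\epsilon)$.

\emph{Absence of other poles.} Differentiating the resolvent identity we get
$R_Q'(0)=(I-R_Q(0)Q)R_0'(0)(I-QR_Q(0))$, that is,
$M'(0)_{jk}=-c_d\,m_j(Q)m_k(Q)$. Thus \eqref{match} implies
$M=M_0+O(\lambda^2)$. The $j$-th column of $M$ is then $O(\lambda^2)$ in the case
(c) and $O(\lambda)$ in the case (d). Consequently, $\det M$ vanishes at zero at
least to the same order as $\det M_0=\prod F_j$. At the points of $\Lambda$ the two
orders agree by \eqref{local}. By \eqref{match} and Rouch\'e's theorem, $\det M$
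has no further zeros in $\DD_\varrho$. It follows from \eqref{krein} that $R_V$ has
no further poles there, which completes the proof. \qed

\medskip

Let us add that neither the eigenvalues outside the disc nor the dependence of the
support on the configuration can be avoided in general. If the lowest prescribed
negative eigenvalue is degenerate, there must be an eigenvalue below $-\varrho^2$,
because the ground state is simple.

As for the support, let $V$ vanish for $|x|>a$ and let $u$ be a resonant state at a
point $\lambda_0$ with $\lambda_0^2\notin\R$. Green's formula gives
$$
|\Im\lambda_0^2|\int_{|x|<2a}|u|^2=\Bigl|\,\Im\int_{|x|=2a}\bar u\,\partial_ru\,\Bigr|\,.
$$
For large $\ell$ the outgoing partial wave of degree $\ell$ behaves like
$r^{2-d-\ell}$ on $a\le r\le2a$. If $u$ contains for $r>a$ only degrees
$\ell\ge\ell_0$, the right-hand side is thus
$O(\ell_0^24^{-\ell_0})\int_{a<|x|<2a}|u|^2$. This forces $u=0$ once $\ell_0$ exceeds
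a bound depending only on $d$, $a$ and $\lambda_0$. The number of Jordan blocks at
$\lambda_0$ is therefore bounded in terms of these three quantities.

\end{document}
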